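\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\e}{\epsilon}
\newcommand{\oA}{\overline{\cA}}
\newcommand{\oj}{\overline{\jmath}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\norm}[1]{\Vert{#1}\Vert}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{\textsc{A direct proof of the representation theorem\\
for nets of C*-algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

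\begin{abstract}
Ruzzi and Vasselli proved that a net of $\rC^*$-algebras over a poset embeds
faithfully into its enveloping net bundle if, and only if, it has a faithful
representation, and that this bundle is nonzero if, and only if, the net has a
nonzero representation. Their proof rests on a classification of $\rC^*$-net
bundles by dynamical systems over the fundamental group of the poset. We give a
short proof using neither the fundamental group nor dynamical systems. Each fibre
of a net bundle is represented by the direct sum of all its faithful unital
representations on a fixed Hilbert space, and the inclusion operators just permute
the summands. The only existence theorem needed is that of Gelfand and Naimark.
\end{abstract}

\tableofcontents

\section{Introduction}

A net of $\rC^*$-algebras assigns a unital $\rC^*$-algebra to each element of a
poset, and compatible embeddings to the order relations. In algebraic quantum field
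theory the poset consists of spacetime regions and the algebras are generated by
local observables \cite{HK}. If the poset is upward directed, the net can be
represented through its inductive limit. For the circle, and for many curved
spacetimes, the natural poset is not directed. Fredenhagen's universal algebra
\cite{Fre} then replaces the inductive limit, but there are nets for which it is
zero. Brunetti and Ruzzi \cite{BR} studied a wider class of representations, in
which the embeddings are implemented by unitaries obeying a composition law.

Ruzzi and Vasselli \cite{RV} identified the universal object for these
representations. It is the \emph{enveloping net bundle}, a net whose embeddings are
all isomorphisms. They call a net \emph{nondegenerate} if this bundle is nonzero,
and \emph{injective} if the net embeds faithfully into it. Their main theorem
\cite[Theorem 4.7]{RV} states that these two properties are equivalent to the
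existence of nonvanishing and of faithful representations, respectively.

The essential point is to represent a $\rC^*$-net bundle faithfully. The one proof
in the literature known to us is that of \cite{RV}, recalled in
\cite[\S 2.4]{RVS} and \cite[\S 2.3]{RVK}, and it has three steps. \emph{First},
after a base point and a path to each element of the poset have been chosen, net
bundles are shown to form a category equivalent to that of $\rC^*$-dynamical
systems over the fundamental group. \emph{Secondly}, representations of a bundle are
matched with covariant representations of its dynamical system. \emph{Thirdly}, one
invokes the existence of faithful covariant representations.

We replace all three steps by one formula. Let $X_o$ be the set of all faithful
unital representations of the fibre over $o$ on a fixed Hilbert space $\cL$, and let
that fibre act diagonally on $\ell^2(X_o,\cL)$. An isomorphism $\theta$ between two
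fibres is then implemented by the change of variable
\[
 (U_\theta\,\xi)(\rho)=\xi(\rho\circ\theta)\ .
\]
The composition law for these unitaries is the associativity of composition of maps.
So there are no choices to be made compatible along the poset.

The idea of summing over all representations is classical. It is well known that an
automorphism of a $\rC^*$-algebra is implemented in the universal representation by
permuting the GNS summands; see \cite{Par} for a categorical account of the
naturality of the GNS construction. A similar reindexing underlies the regular
representation of a dynamical system \cite[\S 7.7]{Ped} and, for nets of modules,
the construction in \cite[\S 2.1]{AB}. Large multiples of universal representations
are used in \cite{RV,RVS}, following Blackadar \cite{Bla}, over special posets where
the unitaries can be chosen by hand. Our contribution is the observation that
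permuting summands proves the theorem outright, over any poset.

The paper is organized as follows. We recall paths in a poset (\S\ref{A}), and then
the enveloping net bundle (\S\ref{B}). That material, including the extension formula
in Lemma \ref{ext}, is due to \cite{RV}; we verify everything we use. The new
argument is Lemma \ref{key}, and the theorem follows at once (\S\ref{C}). We assume
only two facts on $\rC^*$-algebras \cite{Ped}: ${}^*$-morphisms are contractive, and
isometric when faithful; and every unital $\rC^*$-algebra has a faithful unital
representation on a Hilbert space (Gelfand--Naimark).

\section{Preliminaries}
\label{A}

We recall Roberts' paths in a poset \cite{Rob}. They enter the proof only because
the enveloping net bundle is defined in terms of them.\bigskip

Let $K$ be a poset. A \emph{1-simplex} $b:o\to a$ consists of $o,a\in K$ and of an
upper bound $|b|$ of $o$ and $a$, its \emph{support}. The \emph{opposite}
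$\overline b:a\to o$ has the same support. For $o\leq a$ we write $(ao)$ for the
1-simplex $o\to a$ with support $a$. A \emph{path} is a string $p=b_n*\cdots*b_1$ of
consecutive 1-simplices, read from right to left. As in \cite{RV}, \emph{we assume
that any two elements of $K$ are joined by a path}.

A \emph{2-simplex} consists of 1-simplices $b:o\to a$, $b':a\to e$, $b'':o\to e$ and
of an upper bound of their three supports. \emph{Homotopy}, written $\sim$, is the
equivalence relation generated by replacing, inside a path, $b'*b$ by $b''$ for such
a triple. In particular, for any $b:o\to a$,
\begin{equation}
\label{hom}
 (aa)*b\sim b\sim b*(oo)\ ,\qquad
 \overline b*b\sim(oo)\ ,
\end{equation}
and $(ea)*(ao)\sim(eo)$ whenever $o\leq a\leq e$.

\section{Abstract nets of $\rC^*$-algebras}
\label{B}

We fix the terminology, construct the enveloping net bundle, and check that morphisms
into net bundles factor through it.

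\subsection{Basic definitions}

A \emph{net of $\rC^*$-algebras} $(\cA,\jmath)_K$ consists of unital
$\rC^*$-algebras $\cA_o$, $o\in K$, the \emph{fibres}, and of unital faithful
${}^*$-morphisms $\jmath_{ao}:\cA_o\to\cA_a$, $o\leq a$, the \emph{inclusion maps},
such that
\[
 \jmath_{ea}\circ\jmath_{ao}=\jmath_{eo}\ ,\qquad o\leq a\leq e\ .
\]
Note that this forces $\jmath_{oo}=\mathrm{id}$. The net is a \emph{$\rC^*$-net
bundle} if all its inclusion maps are isomorphisms. The net under study,
$(\cA,\jmath)_K$, will have nonzero fibres, but auxiliary net bundles are allowed to
be zero. A \emph{morphism} $\psi:(\cA,\jmath)_K\to(\cB,\beta)_K$ is a family of
${}^*$-morphisms $\psi_o:\cA_o\to\cB_o$, not necessarily unital, with
$\psi_a\circ\jmath_{ao}=\beta_{ao}\circ\psi_o$ for $o\leq a$. We use the same
language for ${}^*$-algebras without a norm.

\subsection{The enveloping net bundle and injectivity}

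For $o\in K$, let $\cF_o$ be the unital ${}^*$-algebra with a generator $(p,A)$ for
each $e\in K$, each path $p:e\to o$ and each $A\in\cA_e$, and with the following
relations:\footnote{Homogeneity under scalars is included in (R1). It is tacit in
\cite{RV}, where the map $\e_o$ below is taken to be a ${}^*$-morphism.}
\begin{itemize}
\item[(R1)] for each $p$, the map $A\mapsto(p,A)$ is a unital ${}^*$-morphism;
\item[(R2)] $(p,\jmath_{ed}(A))=(p*(ed),A)$ for $d\leq e$ and $A\in\cA_d$;
\item[(R3)] $(p,A)=(q,A)$ whenever $p\sim q$.
\end{itemize}
For $o\leq a$ the assignment $\oj_{ao}(p,A):=((ao)*p,A)$ respects these relations.
By (\ref{hom}) it defines an isomorphism $\cF_o\to\cF_a$, inverted by composing with
$\overline{(ao)}$, and the homotopy $(ea)*(ao)\sim(eo)$ makes $(\cF,\oj)_K$ a net
bundle of ${}^*$-algebras. Set
\begin{equation}
\label{norm}
 \norm{W}:=\sup_\phi\norm{\phi_o(W)}\ ,\qquad W\in\cF_o\ ,
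\end{equation}
where $\phi$ runs over the morphisms from $(\cF,\oj)_K$ to $\rC^*$-net bundles over
$K$. This $\rC^*$-seminorm is finite, because $\norm{(p,A)}\leq\norm{A}$ by (R1). It
is preserved by $\oj$, because the inclusion maps of each target are isometric.
Dividing by the null elements and completing, we obtain a $\rC^*$-net bundle
$(\oA,\oj)_K$, the \emph{enveloping net bundle}. The \emph{canonical embedding} is
\[
 \e:(\cA,\jmath)_K\to(\oA,\oj)_K\ ,\qquad \e_o(A):=((oo),A)\ .
\]
It is a unital morphism, since $\e_a(\jmath_{ao}(A))$ and $\oj_{ao}(\e_o(A))$ both
equal $((ao),A)$.

\begin{definition}[\cite{RV}]
The net $(\cA,\jmath)_K$ is \textbf{nondegenerate} if its enveloping net bundle is
not zero. It is \textbf{injective} if, in addition, every $\e_o$ is faithful.
\end{definition}

\begin{lemma}
\label{ext}
Any morphism $\psi$ from $(\cA,\jmath)_K$ to a $\rC^*$-net bundle $(\cB,\beta)_K$
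factors as $\psi=\psi^\uparrow\circ\e$, for a morphism
$\psi^\uparrow:(\oA,\oj)_K\to(\cB,\beta)_K$.
\end{lemma}

\begin{proof}
Replacing $\cB_o$ by its corner $\psi_o(1)\cB_o\psi_o(1)$, which again gives a net
bundle, we may assume that $\psi$ is unital. For a 1-simplex $b:o\to a$, the
isomorphism
\[
 \beta_b:=\beta_{sa}^{-1}\circ\beta_{so}\ ,\qquad s\geq|b|\ ,
\]
is independent of $s$, as the factor $\beta_{s|b|}$ cancels. Using the same $s$ for
the three sides of a 2-simplex gives $\beta_{b'}\circ\beta_b=\beta_{b''}$. So
$\beta_p:=\beta_{b_n}\circ\cdots\circ\beta_{b_1}$ depends only on the homotopy class
of $p=b_n*\cdots*b_1$. Put
\begin{equation}
\label{up}
 \psi^\uparrow_o(p,A):=\beta_p(\psi_e(A))\ ,\qquad p:e\to o\ ,\ A\in\cA_e\ .
\end{equation}
This respects (R1) and (R3). Since $\beta_{(ao)}=\beta_{ao}$ for $o\leq a$, it also
respects (R2) and intertwines $\oj$ with $\beta$. Hence $\psi^\uparrow$ is one of the
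morphisms occurring in (\ref{norm}), and so passes to the completion. Taking
$p=(oo)$ gives $\psi^\uparrow\circ\e=\psi$.
\end{proof}

\section{Representations}
\label{C}

We represent any $\rC^*$-net bundle faithfully and deduce the theorem. Afterwards we
draw a consequence for nets with symmetries.\bigskip

A \emph{representation} $(\pi,U)$ of $(\cA,\jmath)_K$ consists of ${}^*$-morphisms
$\pi_o:\cA_o\to\mathfrak B(\cH_o)$, with $\cH_o$ a Hilbert space, and of unitaries
$U_{ao}:\cH_o\to\cH_a$, the \emph{inclusion operators}, such that
\begin{equation}
\label{rep}
 \ad U_{ao}\circ\pi_o=\pi_a\circ\jmath_{ao}\ ,\qquad
 U_{ea}\,U_{ao}=U_{eo}\ ,\qquad o\leq a\leq e\ .
\end{equation}
It is \emph{faithful} (\emph{unital}) if every $\pi_o$ is, and \emph{nonvanishing} if
some $\pi_o$ is nonzero. The spaces $\cH_o$ all have the same dimension, so they can
be identified with a single Hilbert space, by arbitrary unitaries, if one wishes.

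\begin{lemma}
\label{key}
Any $\rC^*$-net bundle $(\cB,\beta)_K$ has a faithful unital representation.
\end{lemma}

\begin{proof}
The fibres are mutually isomorphic, $K$ being connected. By the Gelfand--Naimark
theorem there is thus a Hilbert space $\cL$ such that, for every $o$, the set $X_o$
of faithful unital representations of $\cB_o$ on $\cL$ is nonempty. Define
\[
 \cH_o:=\ell^2(X_o,\cL)\ ,\qquad
 (\sigma_o(B)\xi)(\rho):=\rho(B)\,\xi(\rho)\ .
\]
Then $\sigma_o$ is a faithful unital representation of $\cB_o$. For an isomorphism
$\theta:\cB_o\to\cB_a$, the map $\rho\mapsto\rho\circ\theta$ is a bijection from
$X_a$ to $X_o$, so
\[
 (U_\theta\,\xi)(\rho):=\xi(\rho\circ\theta)\ ,\qquad \rho\in X_a\ ,
\]
defines a unitary $U_\theta:\cH_o\to\cH_a$. It satisfies
\begin{equation}
\label{nat}
 U_\theta\,\sigma_o(B)=\sigma_a(\theta(B))\,U_\theta\ ,\qquad
 U_{\theta'}\,U_\theta=U_{\theta'\circ\theta}\ .
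\end{equation}
Indeed, applied to $\xi$ and evaluated at $\rho$, both sides of the first equation
give $\rho(\theta(B))\,\xi(\rho\circ\theta)$, and both sides of the second give
$\xi(\rho\circ\theta'\circ\theta)$. Now take $U_{ao}:=U_{\beta_{ao}}$.
\end{proof}

\begin{theorem}
\label{main}
Let $(\cA,\jmath)_K$ be a net of $\rC^*$-algebras.
\begin{itemize}
\item[(i)] It is injective if, and only if, it has a faithful representation.
\item[(ii)] It is nondegenerate if, and only if, it has a nonvanishing
representation.
\end{itemize}
More precisely, every representation $(\pi,U)$ satisfies
\begin{equation}
\label{ineq}
 \norm{\pi_o(A)}\leq\norm{\e_o(A)}\ ,\qquad o\in K\ ,\ A\in\cA_o\ ,
\end{equation}
and there is a unital representation for which equality holds for all $o$ and $A$.
\end{theorem}

\begin{proof}
By (\ref{rep}), $\pi$ is a morphism into the $\rC^*$-net bundle with fibres
$\mathfrak B(\cH_o)$ and inclusion maps $\ad U_{ao}$. So it factors through $\e$ by
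Lemma \ref{ext}, and (\ref{ineq}) follows. Equality holds for $(\sigma\circ\e,U)$,
where $(\sigma,U)$ is the faithful representation of $(\oA,\oj)_K$ given by Lemma
\ref{key}.

Consequently, a faithful representation exists exactly when every $\e_o$ is faithful,
and a nonvanishing one exists exactly when some $\e_o$ is nonzero. As $\e_o$ is
unital, it is nonzero exactly when $\oA_o$ is. This proves $(ii)$, and also $(i)$,
because a faithful $\e_o$ is nonzero.
\end{proof}

The proof of the theorem is now complete. The rest of this section is a by-product.

\begin{remark}
\label{uniq}
The morphism $\psi^\uparrow$ of Lemma \ref{ext} is unique. In fact, let
$\phi:(\oA,\oj)_K\to(\cB,\beta)_K$ be a morphism with $\phi\circ\e=\psi$. If
$b:o\to a$ has support $s$, then $(sa)*b\sim(so)$, so
$\oj_{sa}(b*p,A)=\oj_{so}(p,A)$ and hence
$\phi_a(b*p,A)=\beta_b(\phi_o(p,A))$. By induction on the length of the path, $\phi$
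is given by (\ref{up}).
\end{remark}

Let a group $G$ act on $K$ by order automorphisms. The net is \emph{$G$-covariant} if
it carries isomorphisms $\alpha^g_o:\cA_o\to\cA_{go}$ with
$\alpha^h_{go}\circ\alpha^g_o=\alpha^{hg}_o$ and
$\alpha^g_a\circ\jmath_{ao}=\jmath_{ga\,go}\circ\alpha^g_o$. We put no topology on
$G$.

\begin{corollary}
\label{cov}
Any injective $G$-covariant net has a faithful representation $(\pi,U)$ with
unitaries $\Gamma^g_o:\cH_o\to\cH_{go}$ such that, for $g,h\in G$ and $o\leq a$,
\[
 \Gamma^h_{go}\,\Gamma^g_o=\Gamma^{hg}_o\ ,\qquad
 \ad\Gamma^g_o\circ\pi_o=\pi_{go}\circ\alpha^g_o\ ,\qquad
 \Gamma^g_a\,U_{ao}=U_{ga\,go}\,\Gamma^g_o\ .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{ext} to the morphism $\{\e_{go}\circ\alpha^g_o\}$, which takes values
in the net bundle $o\mapsto\oA_{go}$. We get ${}^*$-morphisms
$\overline\alpha^g_o:\oA_o\to\oA_{go}$ intertwining the inclusion maps, with
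$\overline\alpha^g_o\circ\e_o=\e_{go}\circ\alpha^g_o$. By Remark \ref{uniq} they obey
the group law and the unit of $G$ acts as the identity, so they are isomorphisms.
Take the representation $(\sigma\circ\e,U)$ used above, and let $\Gamma^g_o:=U_\theta$
with $\theta=\overline\alpha^g_o$. The three relations follow from (\ref{nat}).
\end{proof}

\section{Comments and outlook}

We close with two comparisons with \cite{RV}.\smallskip

\noindent 1. The spaces in Lemma \ref{key} are large, but the same formulas work on
any nonempty subsets $Y_o\subseteq X_o$ with $Y_a\circ\beta_{ao}=Y_o$ for $o\leq a$.
For instance, fix $\rho\in X_e$ and take $Y_o:=\{\rho\circ\beta_p\ |\ p:o\to e\}$.
Over $e$ this gives the regular representation induced by $\rho$ for the holonomy
group $\{\beta_p\ |\ p:e\to e\}$, and it can be taken separable when the fibre is
separable and that group is countable. So holonomy serves to select a small
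subrepresentation, but is not needed for existence.\\[5pt]
\noindent 2. Covariant representations are obtained in \cite[Proposition 4.12]{RV}
when $G$ and the fundamental group of $K$ are amenable. Corollary \ref{cov} needs
neither hypothesis and gives faithfulness. On the other hand, that proposition
yields strong continuity for continuous symmetry groups, and we make no such claim
for $\Gamma$.

\end{document}
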